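\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Out{\operatorname{Out}}
\newcommand\Comm{\operatorname{Comm}}
\newcommand\Isom{\operatorname{Isom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Z{\mathbb Z}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title{On the infinite generation of abstract commensurators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short proof of a theorem of Bartholdi and Bogopolski: a
  suitable splitting of a group over a cyclic subgroup prevents its
  abstract commensurator from being finitely generated. The proof
  follows the powers of one element through a product of
  commensurations.

  Their results on free groups, surface groups and word-hyperbolic
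  groups follow. For HNN extensions over $\Z$, the argument also
  removes their hypothesis of unique roots.
\end{abstract}
\maketitle

\section{Introduction}

For a group $G$, let $\Omega(G)$ denote the set of isomorphisms whose
domain and range are finite-index subgroups of $G$. Write
$\alpha\sim\beta$ when $\alpha$ and $\beta$ agree on some finite-index
subgroup. Composing maps wherever the composite is defined makes
$\Omega(G)/{\sim}$ a group, the \emph{abstract commensurator}
$\Comm(G)$. If $H\leqslant G$ has finite index, then
$\Comm(H)\cong\Comm(G)$, because each $\beta\in\Omega(G)$ may be
restricted to $H\cap\beta^{-1}(H)$.

The size of this group varies widely. For $n\ge4$, the commensurator of
$\Out(F_n)$ is $\Out(F_n)$ itself~\cite{FH}, whereas that of $\Z^n$ is
$\GL(n,\mathbb Q)$, which is not finitely generated. Bartholdi and
Bogopolski~\cite{BB} showed that finite generation fails for many groups
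that split over a cyclic subgroup. More is now known for a non-Abelian
free group $F$ of finite rank. The group $\Comm(F)$ has a smallest
nontrivial normal subgroup, which is simple~\cite{Ca,BE}, and Le
Boudec~\cite{LB} maps $\Comm(F)$ onto a free Abelian group of infinite
rank by counting composition factors. This reproves that $\Comm(F)$ is
not finitely generated. However, his homomorphism vanishes on
automorphisms of finite-index subgroups, and for a general splitting
these may be the only commensurations available.

Our purpose is to give a short proof of the general theorem. Say that $G$
has \emph{unique roots} if $x^n=y^n$ with $n\ge1$ forces $x=y$; such a
group is torsion-free. We write $C^A$ for the normal closure of $C$ in
$A$. Results of~\cite{BB} are numbered as in the preprint of February
2009.

\begin{mainthm}[{\cite[Theorems 3.2, 4.2 and 4.4]{BB}}]\label{thm:main}
  In each of the following cases, $\Comm(G)$ is not finitely generated.
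  \begin{enumerate}
  \item $G=A\ast B$, where $A$ and $B$ are nontrivial groups with unique
    roots, and $A$ maps onto $\Z/p\Z$ for infinitely many primes $p$.
  \item $G$ has unique roots and is an HNN extension over an infinite
    cyclic group.
  \item $G=A\ast_CB$ has unique roots, $C$ is infinite cyclic and
    differs from $A$ and $B$, the group $A/C^A$ maps onto $\Z$, and $B$
    either is non-Abelian or maps onto $\Z$.
  \end{enumerate}
\end{mainthm}

\noindent We also recover the two applications given in~\cite{BB}.

\begin{maincor}\label{cor:surf}
  The commensurators of non-Abelian free groups, and of fundamental
  groups of closed surfaces of negative Euler characteristic, are not
  finitely generated.
\end{maincor}

\begin{maincor}\label{cor:hyp}
  If a torsion-free word-hyperbolic group $G$ maps onto $\Z\times\Z$ and
  $\Out(G)$ is infinite, then $\Comm(G)$ is not finitely generated.
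\end{maincor}

In the opposite direction, one classical example yields both existence
statements of~\cite[Theorem~3]{BB}:

\begin{mainthm}\label{thm:ex}
  Some finitely generated word-hyperbolic group has unique roots, maps
  onto $\Z\times\Z$, and has a finitely generated commensurator.
\end{mainthm}

The proof of Theorem~\ref{thm:main} in~\cite{BB} introduces the
``subindex'' of a subgroup and proves a gluing lemma for isomorphisms, in
order to extend automorphisms of subgroups to $G$. Excluding such an
extension for HNN extensions requires an analysis of the centre of the
base group, a Diophantine equation, and a second criterion for solvable
Baumslag--Solitar groups. Amalgams require two successive reductions to
subgroups of finite index.

We use the same twists as~\cite{BB}, but we do not extend them to $G$. It
suffices to evaluate them at one power of one element, which the
pigeonhole principle permits. For HNN extensions, the case analysis is
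replaced by the remark that a sum of two or more nonzero integers of the
same sign is not $1$. The degenerate amalgams are virtually HNN
extensions. The only outside input to Theorem~\ref{thm:main} is basic
Bass--Serre theory~\cite{Se}.

The next section contains the pigeonhole argument, which already gives
Corollary~\ref{cor:surf}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finitely generated abstract commensurators}

Finite generation will be used only through the following lemma.

\begin{lem}\label{lem:key}
  If $\Comm(G)$ is finitely generated, then every sufficiently large
  prime $p$ has the following property. For all $\beta\in\Omega(G)$ and
  $g\in G$, some $\alpha\sim\beta$ is defined at a power $g^m$ with
  $m\ge1$ and $p\nmid m$.

  If moreover $\beta$ is defined at $g^p$, then $u=\alpha(g^m)$
  satisfies
  \begin{equation}\label{eq:root}
    u^{pk}=\beta(g^p)^{mk}\qquad\text{for some }k\ge1.\tag{$*$}
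  \end{equation}
\end{lem}
\begin{proof}
  Let $\alpha_1,\dots,\alpha_r\in\Omega(G)$ represent a generating set
  closed under inversion, and let $p$ exceed the indices of their
  domains. By the pigeonhole principle, for each $i$ and each $x\in G$,
  the map $\alpha_i$ is defined at some $x^j$ with $1\le j<p$.

  Now $\beta$ is equivalent to a composite $\alpha$ of maps $\alpha_i$.
  Starting from $g$, apply these maps in turn, each time first raising
  the current element to a power $1\le j<p$ at which the next map is
  defined. This shows that $\alpha$ is defined at $g^m$, where $m$ is
  the product of the exponents used; and $p\nmid m$.

  For~\eqref{eq:root}, choose $k$ so that $g^{mpk}$ lies in a
  finite-index subgroup on which $\alpha$ and $\beta$ agree.
\end{proof}

For HNN extensions we apply this to a Dehn twist in a cyclic cover.

\begin{lem}\label{lem:twist}
  Let $G=\langle A,t\mid t^{-1}ct=d\rangle$, where $c,d\in A$ have
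  infinite order. For every $n\ge1$ there is $\beta\in\Omega(G)$ with
  $\beta(t^n)=t^nd$.
\end{lem}
\begin{proof}
  Let $H$ be the kernel of the map $G\to\Z/n\Z$ given by $A\mapsto0$ and
  $t\mapsto1$. Its induced graph of groups is a circle with vertex
  groups $t^iAt^{-i}$, $0\le i<n$. Cutting one edge presents $H$ as an
  HNN extension
  \[H=\langle V,\tau\mid\tau^{-1}(t^{n-1}ct^{1-n})\tau=d\rangle,\]
  where $\tau=t^n$ and $V$ is generated by the vertex groups. The
  identity of $V$ extends to mutually inverse automorphisms of $H$ by
  $\tau\mapsto\tau d^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surf}]
  After passing to a double cover, we may take the surface to be
  orientable. In both cases the group $G$ then has the form given in
  Lemma~\ref{lem:twist}, and admits a homomorphism $\omega:G\to\Z$ with
  $\omega(d)=1$. For a surface, cut along a nonseparating simple closed
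  curve. For a free group with basis $X\supseteq\{c,t\}$, let $A$ be
  free on $(X\setminus\{t\})\cup\{d\}$, and let $\omega$ be the exponent
  sum of $c$.

  Suppose $\Comm(G)$ is finitely generated. Apply Lemma~\ref{lem:key}
  with $g=t$ and $\beta(t^p)=t^pd$. Evaluating $\omega$
  on~\eqref{eq:root} gives $p\,\omega(u)=m(p\,\omega(t)+1)$, which
  contradicts $p\nmid m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free products}

We treat free products and amalgams together; the amalgamated subgroup
may be arbitrary.

\begin{prop}\label{prop:amalgam}
  Let $G=A\ast_CB$ have unique roots. Suppose that $A/C^A$ maps onto
  $\Z/p\Z$ for infinitely many primes $p$, and that $B$ has a nontrivial
  automorphism $\theta$ fixing $C$ pointwise. Then $\Comm(G)$ is not
  finitely generated.
\end{prop}
\begin{proof}
  Suppose otherwise, and take one of these primes $p$ large enough for
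  Lemma~\ref{lem:key}. There is a homomorphism $G\to\Z/p\Z$ that kills
  $B$ and sends some $a\in A$ to $1$. The induced graph of groups of its
  kernel $H$ is a star with centre $H\cap A$, leaves $a^iBa^{-i}$ and
  edge groups $a^iCa^{-i}$, $0\le i<p$. Hence $H$ has an automorphism
  $\beta$ that equals $\theta$ on $B$ and is the identity on the other
  vertex groups. In particular, $\beta$ fixes $a^p$, and it fixes
  $a^mBa^{-m}$ pointwise whenever $p\nmid m$.

  Take $\alpha\sim\beta$ and $m$ from Lemma~\ref{lem:key}, with $g=a$.
  By~\eqref{eq:root} and unique roots, $\alpha(a^m)=a^m$. Given
  $b\in B$, choose $l\ge1$ such that $\alpha$ and $\beta$ agree at both
  $b^l$ and $a^mb^la^{-m}$. Then
  \[a^mb^la^{-m}=\beta(a^mb^la^{-m})=\alpha(a^mb^la^{-m})
    =a^m\theta(b)^la^{-m}.\]
  So $\theta(b)=b$ for every $b\in B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
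  We recall why $A\ast B$ has unique roots. It is torsion-free, so
  suppose $x^n=y^n\ne1$, and consider the Bass--Serre tree, whose edge
  stabilizers are trivial. If $x^n$ fixes a vertex, it fixes only one.
  Then $x$ and $y$ fix that vertex too, so they lie in one conjugate of
  $A$ or $B$, and $x=y$. Otherwise $x$ and $y$ induce the same
  translation on the axis of $x^n$, so $x^{-1}y$ fixes an edge and is
  trivial.

  Now apply Proposition~\ref{prop:amalgam} with $C=1$. For $\theta$,
  take inversion if $B$ is Abelian, and a nontrivial inner automorphism
  if it is not.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splittings over $\Z$}

For a general HNN extension, the homomorphism $\omega$ used for
Corollary~\ref{cor:surf} need not exist. The next lemma takes its place.

\begin{lem}\label{lem:power}
  Let $G$ be as in Lemma~\ref{lem:twist}, and let $p\ge2$. Then
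  $h=t^{2p}d$ is not a $p$-th power in $G$.
\end{lem}
\begin{proof}
  In the Bass--Serre tree, let $e$ be the edge directed from $t^{-1}A$
  to $A$; its stabilizer is $\langle d\rangle$. The edges
  $e,te,\dots,t^{2p}e=he$ form a directed path. The translates of this
  path under $\langle h\rangle$ therefore form a line $L$, which is the
  axis of $h$ and is translated by $h$ through $2p$ edges.

  Suppose $s^p=h$. Then $s$ has the same axis, and translates it through
  two edges. So $z=t^{-2}s$ fixes $t^ie$ for $0\le i\le2p-2$, that is,
  \[t^{-i}zt^i=d^{n_i}\qquad(0\le i\le 2p-2)\]
  for some integers $n_i$. Expanding $t^{2p}d=(t^2z)^p$ gives
  \[1=n_0+n_2+\dots+n_{2p-2}.\]
  In particular $z\ne1$, so no $n_i$ is zero. Since
  $t^{-1}d^{n_{i-1}}t=d^{n_i}$ and $t^{-1}d^{n_i}t=d^{n_{i+1}}$,
  computing $t^{-1}d^{n_{i-1}n_i}t$ in two ways gives
  \begin{equation}\label{eq:sign}
    n_{i-1}n_{i+1}=n_i^2>0\qquad(0<i<2p-2).\tag{$\dagger$}
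  \end{equation}
  Thus $n_0,n_2,\dots,n_{2p-2}$ are $p$ nonzero integers of the same
  sign, and their sum cannot be $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
  Suppose $\Comm(G)$ is finitely generated. Apply Lemma~\ref{lem:key}
  with $g=t^2$ and with $\beta(t^{2p})=h=t^{2p}d$, as provided by
  Lemma~\ref{lem:twist}. By~\eqref{eq:root} and unique roots, $u^p=h^m$.
  Then $(uhu^{-1})^m=h^m$, so $u$ commutes with $h$. Choosing $i,j$ with
  $im+jp=1$, we get $(u^ih^j)^p=h$, contrary to Lemma~\ref{lem:power}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
  Write $C=\langle c\rangle$. If $B$ is non-Abelian, apply
  Proposition~\ref{prop:amalgam}, taking for $\theta$ conjugation by $c$
  if $c$ is not central in $B$, and conjugation by any noncentral
  element otherwise.

  Let now $B$ be Abelian, with an epimorphism $\varphi:B\to\Z$. If
  $\varphi(C)=\Z$, then $B=C\times\ker\varphi$ with $\ker\varphi$
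  nontrivial and torsion-free, and we let $\theta$ invert $\ker\varphi$.

  If $\varphi(C)\ne\Z$, then $B/C$ maps onto $\Z/q\Z$ for some prime
  $q$, and so does $A/C^A$. These two maps combine to a homomorphism
  $G\to\Z/q\Z$. The induced graph of groups of its kernel $H$ has two
  vertices joined by $q$ edges, with edge groups conjugate to $C$. So
  $H$ is an HNN extension over $\Z$, and part~(2) applies to
  $\Comm(H)\cong\Comm(G)$.
\end{proof}

\noindent Corollary~\ref{cor:hyp} is deduced, as in~\cite{BB}, from
Paulin's theorem combined with the Rips theory.

\begin{thm}[\cite{Pau,BF}]\label{thm:paulin}
  A word-hyperbolic group with infinite outer automorphism group is an
  HNN extension or a nontrivial amalgam over a virtually cyclic
  subgroup.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
  Centralizers of nontrivial elements of $G$ are
  cyclic~\cite[Chapter III.$\Gamma$.3]{BH}. Hence $G$ has unique roots:
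  if $x^n=y^n\ne1$, then $x$ and $y$ lie in the infinite cyclic
  centralizer of $x^n$. By Theorem~\ref{thm:paulin}, $G$ splits over a
  subgroup $C$ that is trivial or infinite cyclic. An HNN extension
  falls under Theorem~\ref{thm:main}(2) if $C\ne1$. If $C=1$, it is a
  free product $\Z\ast B$ with $B\ne1$, and falls under
  Theorem~\ref{thm:main}(1).

  Let then $G=A\ast_CB$. As $G$ maps onto $\Z\times\Z$, some nonzero
  homomorphism $G\to\Z$ kills $C$. It is nonzero on one factor, say $A$,
  so $A/C^A$ maps onto $\Z$. If $B$ is Abelian, then it is infinite
  cyclic. So part~(1) or part~(3) of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
  Although it is not needed above, Theorem~\ref{thm:main}(2) holds
  without unique roots. Thus \emph{no HNN extension over $\Z$ has a
  finitely generated commensurator}; this includes all
  Baumslag--Solitar groups.

  Indeed, take $p$ odd in its proof, so that $u^{pk}=h^{mk}$ with
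  $p\nmid m$. Let $K\leqslant\langle d\rangle$ be the pointwise
  stabilizer of the axis $L$ of $h$. Both $h$ and $u$ commute with
  $h^{mk}$, so they preserve $L$, and they act on the cyclic group $K$
  by $z\mapsto z^{\pm1}$. After replacing $(u,m)$ by $(u^2,2m)$, we may
  assume that $u$ centralizes $K$ and acts on $L$ by a translation. A
  nontrivial $z\in K$ fixes $e,te,\dots,t^{2p}e$, so the computation
  giving~\eqref{eq:sign} shows that $z$ and
  $h^{-1}zh=t^{-2p}zt^{2p}$ are powers of $d$ with exponents of the same
  sign. Hence $h$ centralizes $K$ too. The group $\langle u,h,K\rangle$
  is then a central extension of $\Z$ by $K$, so it is torsion-free
  Abelian. Therefore $u$ commutes with $h$ and $u^p=h^m$, and the proof
  ends as before.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

The word-hyperbolic example in~\cite{BB}, which is credited there to
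Lackenby, is a non-arithmetic lattice with torsion. We apply the same
rigidity argument to a different lattice.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
  Gromov and Piatetski-Shapiro~\cite{GPS} constructed cocompact
  non-arithmetic lattices in $\Isom(\mathbb H^3)$, and
  Lubotzky~\cite{Lu} showed that these have finite-index subgroups
  mapping onto non-Abelian free groups. By Selberg's lemma we may choose
  such a subgroup $\Gamma$ to be torsion-free. Then $\Gamma$ is finitely
  generated and word-hyperbolic, has unique roots, and maps onto
  $\Z\times\Z$.

  Let $\Lambda$ be the group of isometries $g$ for which
  $\Gamma\cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and
  $g\Gamma g^{-1}$. By Mostow rigidity~\cite{Mo}, every element of
  $\Omega(\Gamma)$ is conjugation by an isometry, so $\Lambda$ maps onto
  $\Comm(\Gamma)$. By Margulis's theorem~\cite[Chapter~IX]{Ma}, the
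  non-arithmetic lattice $\Gamma$ has finite index in $\Lambda$. So
  $\Lambda$ and $\Comm(\Gamma)$ are finitely generated.
\end{proof}

In particular, the hypothesis on $\Out(G)$ cannot be omitted from
Corollary~\ref{cor:hyp}. The second example of~\cite[Theorem~5.4]{BB} has
the additional feature of being an amalgam over $\Z$; we do not revisit
that construction.

\section{Acknowledgments}

Theorem~\ref{thm:main} and its corollaries are due to Bartholdi and
Bogopolski, as is the strategy of testing finite generation on twists in
cyclic covers of large degree. Lemma~\ref{lem:key} is a one-element
version of their Lemma~2.5. The extraction of roots in
Proposition~\ref{prop:amalgam} and the choice of $\theta$ follow their
Lemmas~3.1 and~4.3, and a geometric progression like~\eqref{eq:sign}
occurs in the proof of their Theorem~4.2.

\end{document}
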